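\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oS}{\overline{S}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
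\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Generous Cartan subgroups of o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a definably connected group in an o-minimal structure. We show that, up to conjugacy, exactly one Cartan subgroup $H$ has the property that finitely many translates of the union of its conjugates cover $G$. This proves a conjecture of Baro, Berarducci and Otero. If $d$ is the codimension of the largest definably connected nilpotent normal subgroup of $G$, then $d+1$ translates suffice, and this is optimal for every $d$. For simple groups we give a bound quadratic in the real rank, which is the right order of growth. Finally, a definable subgroup has the same covering property if and only if it contains a conjugate of $H^o$.
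\end{abstract}
\maketitle

\section{Introduction}

Following Chevalley, a \emph{Cartan subgroup} of a group $G$ is a maximal nilpotent subgroup whose normal subgroups of finite index all have finite index in their normalizers in $G$. We write $X^G$ for the union of the conjugates of a set $X\sub G$. The set $X$ is \emph{syndetic} if $XE=G$ for some finite set $E$, and a subgroup $L$ is \emph{generous} if $L^G$ is syndetic.

In a compact connected Lie group, and in a connected algebraic group over an algebraically closed field, the Cartan subgroups are conjugate and generous. Noncompact real groups behave differently. The group $\SL(2,\R)$ has two classes of Cartan subgroups, and neither has dense union. The diagonal subgroup is generous and the rotation subgroup is not \cite[Rem.\,57]{BJO}.

Let $G$ be a definably connected group in an o-minimal structure. Baro, Jaligot and Otero \cite{BJO} showed that $G$ has finitely many classes of Cartan subgroups. Baro, Berarducci and Otero then proved that the union of \emph{all} these classes is dense, and so syndetic \cite[Cor.\,3.16, 3.17]{BBO}. They conjectured that a single class is enough when $G$ is definably simple, noting that they did not know this even for simple Lie groups, and they reduced the general case to the simple one \cite[Conj.\,3.18, Prop.\,3.19]{BBO}.

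Here we prove the conjecture in a sharp form. Let $F^o(G)$ be the largest definably connected nilpotent normal subgroup of $G$, and put
\[
d(G):=\dim G-\dim F^o(G).
\]
Our main result, Theorem \ref{main}, gives a Cartan subgroup $H$ such that:
\begin{itemize}
\item $d(G)+1$ translates of $H^G$ cover $G$;
\item the union of all the Cartan subgroups not conjugate to $H$ is not syndetic;
\item a definable subgroup is generous if and only if it contains a conjugate of $H^o$.
\end{itemize}
In particular generous Carter subgroups exist and are conjugate. For groups of finite Morley rank, their conjugacy is a theorem of Jaligot \cite{Jal}.

In \S3 we prove a covering result for definable linear groups. The closest earlier work is the theorem of Abels, Margulis and Soifer \cite[Thm.\,4.1]{AMS} (see \cite{KP} for a recent extension). It says that if a strongly irreducible real linear semigroup contains a proximal element, then any of its elements becomes proximal after multiplication by a member of a fixed finite set. We take from there the idea of multiplying by strongly contracting elements in general position. For a real semisimple Lie group, the bare existence of a generous Cartan subgroup can be deduced from that theorem and Lemma \ref{lox} below. To reach the bound $d(G)+1$ we need a dimension count which controls proximality and regularity together, and which applies to groups that need not be algebraic.

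In \S4 we treat semisimple groups, where $H$ is the maximally split Cartan subgroup. For them we also obtain a bound depending only on the restricted root system. For a simple group of real rank $r$ it is at most $4r^2+1$, whatever the dimension, and in rank one it is $4$ (Theorem \ref{rank}). The main result is proved in \S5, using the theory of regular points of \cite{BBO}.

Lower bounds are given in \S6. Every triangular group needs exactly $d(G)+1$ translates. So the bound is optimal for each value of $d(G)$, even for the union of all the Cartan subgroups. The group $\SL(n,R)$ needs more than $(n^2-1)/4$ translates, so for simple groups both of our bounds have the right order of growth. We do not determine the exact number for each simple group.

\section{Preliminary notions}

\emph{Definable groups.} We use the basic theory of o-minimal structures \cite{vdD}, with $\dim\emptyset=-\infty$. A definable subset $Y$ of $X$ is \emph{large} if $\dim(X\setminus Y)<\dim X$. Definable groups carry the topology of \cite{Pil}. A definable subset of such a group is large if and only if it is dense, and it is then syndetic \cite[Lem.\,2.4]{Pil} (see \cite[\S5]{Pet} for bounds). Coset spaces of definable subgroups are definable \cite[Thm.\,7.2]{Edm}. A \emph{Carter subgroup} is a definably connected nilpotent subgroup of finite index in its normalizer.

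\begin{fact}[\cite{BJO}]\label{BJO}
Let $G$ be definable in an o-minimal structure.

\emph{(1) (Lem.\,5, Cor.\,75)} Cartan subgroups of $G$ are definable, and their connected components are exactly the Carter subgroups. If $G$ is definably connected, each Cartan subgroup $H$ equals $C_G(H^o)H^o$.

\emph{(2) (Lem.\,8, Cor.\,10)} The Cartan subgroups of $G$ are the preimages of those of $G/Z(G)$. The Cartan subgroups of a finite direct product are the products of Cartan subgroups of the factors. Both statements hold for abstract groups.

\emph{(3) (Thm.\,40)} If $G$ is definably connected and solvable, its Cartan subgroups are definably connected and conjugate, and their union is large.

\emph{(4) (Lem.\,4)} If $G$ is nilpotent and $L$ is a definable subgroup of infinite index, then $N_G(L)/L$ is infinite.
\end{fact}

\begin{fact}[{\cite[Thm.\,5.15]{Fre}}]\label{Frecon}
If $G$ is definably connected, then $G/Z(G)$ is definably isomorphic to a product $G_1\times\dots\times G_m$, where $G_j$ is a definable subgroup of $\GL(n_j,R_j)$ for some definable real closed field $R_j$.
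\end{fact}

As in \cite[Cor.\,3.16]{BBO}, we regard $G_j$ as definable in the o-minimal structure induced on $R_j$. Unless we say otherwise, \emph{definable} refers from now on to an o-minimal expansion of a real closed field $R$.

\medskip
\emph{Lie algebras and regular points.} See \cite{PPS} for the Lie algebra of a definable group, which we denote by the corresponding gothic letter. The Cartan subalgebras of $\g$ have a common dimension $\rk\g$, and surjective homomorphisms send Cartan subalgebras onto Cartan subalgebras \cite[Ch.\,VII]{Bou}. For $\varphi\in\End(\g)$, let $\g^1(\varphi)$ be the generalized eigenspace of the eigenvalue $1$. An element $g$ of a definably connected group is \emph{regular} if $\dim\g^1(\Ad g)=\rk\g$.

\begin{fact}[\cite{BBO}]\label{BBO}
Let $G$ be definably connected.

\emph{(1) (Prop.\,3.7)} A definably connected subgroup is nilpotent, solvable or Carter if and only if its Lie algebra is, respectively, nilpotent, solvable or a Cartan subalgebra of $\g$.

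\emph{(2) (Prop.\,3.12)} If $G\le\GL(n,R)$, a polynomial which is not identically zero on $G$ is nonzero on a large subset of $G$.

\emph{(3) (Thm.\,5.14, Cor.\,5.15 and its proof)} The regular elements are dense in $G$. A regular element $g$ lies in exactly one Cartan subgroup, whose Lie algebra is $\g^1(\Ad g)$.
\end{fact}

Let $\fs$ be a semisimple Lie algebra over $R$, possibly zero. The \emph{split part} of a Cartan subalgebra $\fc$ is the space of those $Y\in\fc$ for which $\ad Y$ has all its eigenvalues in $R$. We call $\fc$ \emph{maximally split} if its split part has the largest possible dimension. This dimension is the \emph{real rank} $r(\fs)$. Let $p(\fs)$ be the number of nonzero weights of such a split part on $\fs$, counted up to proportionality. It is the number of reflections in the restricted Weyl group.

\section{Proximal elements}

An endomorphism of a finite dimensional $R$-vector space is \emph{proximal} if it has a nonzero eigenvalue of algebraic multiplicity one whose modulus exceeds that of every other eigenvalue in $R[i]$. The corresponding eigenline is its \emph{attracting line}. Proximality is an open semialgebraic condition, invariant under conjugation and nonzero scalars, and the attracting line varies continuously. An endomorphism of rank one is proximal if and only if its trace is nonzero.

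Our aim in this section is to cover a linear group $\Gamma$ by $\dim\Gamma+1$ translates of a set of proximal elements. This set need not be large, so the usual induction on dimension does not apply to it directly. The next lemma allows us to run the induction on limits of translates.

\begin{lem}\label{cover}
Let $X\sub R^n$ and $Y$ be nonempty definable sets, with $X$ closed and bounded. Let $(U_{y,t})_{y\in Y,\,t>0}$ be a definable family of open subsets of $X$. Suppose that for each $x\in X$ the set
\[
\{y\in Y: x\in U_{y,t}\text{ for all sufficiently large }t\}
\]
is large in $Y$. Then for every $k$ there are members $U_1,\dots,U_k$ of the family such that each $x\in X$ belongs to $U_i$ for all but at most $\dim X$ indices $i$.
\end{lem}

\begin{proof}
Given $U_1,\dots,U_k$, write $\mu(x):=|\{i:x\notin U_i\}|$. We prove the following by induction on $k$: for every finite collection $\mathcal Z$ of nonempty closed definable subsets of $X$, the $U_i$ can be chosen so that $\mu\le\dim Z$ on each $Z\in\mathcal Z$. This is trivial for $k=0$. Assume it for $k$, and fix $\mathcal Z$.

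Let $B_y$ be the set of $x\in X$ such that $x\notin U_{y,t}$ for arbitrarily large $t$. By hypothesis,
\[
\dim\{(x,y)\in Z\times Y:x\in B_y\}<\dim Z+\dim Y
\]
for each $Z\in\mathcal Z$. So we can fix $y$ with $\dim(Z\cap B_y)<\dim Z$ for all $Z\in\mathcal Z$. The function
\[
\tau(x):=\inf\{t>0:x\in U_{y,t'}\text{ for all }t'>t\}
\]
is definable on $X\setminus B_y$. By cell decomposition, each $Z\in\mathcal Z$ has a closed definable subset $Z'\supseteq Z\cap B_y$ such that $\dim Z'<\dim Z$ and the restriction of $\tau$ to $Z\setminus Z'$ is continuous.

Apply the induction hypothesis to $\mathcal Z$ enlarged by the nonempty sets $Z'$, obtaining $U_1,\dots,U_k$ and $\mu$. For $Z\in\mathcal Z$, the set $C_Z:=\{x\in Z:\mu(x)\ge\dim Z\}$ is closed, bounded and disjoint from $Z'$. Hence $\tau$ is bounded on it. For large $t$, the set $U_{k+1}:=U_{y,t}$ therefore contains every $C_Z$, and $U_1,\dots,U_{k+1}$ are as required.
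\end{proof}

\begin{prop}\label{linear}
Let $\Gamma\le\GL(n,R)$ be definably connected. Let $\rho:\Gamma\to\GL(V)$ be an irreducible representation given by polynomials, such that the closure of $R\rho(\Gamma)$ in $\End(V)$ contains an element $\Pi$ of rank one. Let $D$ be a polynomial which is not identically zero on $\Gamma$, and put
\[
\Omega:=\{g\in\Gamma:\rho(g)\text{ is proximal and }D(g)\ne0\}.
\]
Then for every $k$ there are $f_1,\dots,f_k\in\Gamma$ such that each $g\in\Gamma$ satisfies $gf_i\in\Omega$ for all but at most $\dim\Gamma$ indices $i$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the finite dimensional space of functions on $\Gamma$ given by polynomials of degree at most $\deg D$. For $g\in\Gamma$, the function $D_g:f\mapsto D(gf)$ is a nonzero element of $\mathcal P$. Fix Euclidean norms, and let $X\sub\End(V)\times\mathcal P$ be the closure of the image of
\[
\iota:g\longmapsto\bigl(\rho(g)/\|\rho(g)\|,\ D_g/\|D_g\|\bigr).
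\]
Then $X$ is closed and bounded, $\dim X\le\dim\Gamma$, and both coordinates of every point of $X$ are nonzero. For $f\in\Gamma$ consider the open set
\[
U_f:=\{(x,\varphi)\in X:x\rho(f)\text{ is proximal and }\varphi(f)\neq0\}.
\]
We have $\iota(g)\in U_f$ if and only if $gf\in\Omega$.

By definable choice there are definable maps $t\mapsto a(t)\in\Gamma$ and $t\mapsto c(t)\in R$ with $c(t)\rho(a(t))\to\Pi$ as $t\to+\infty$. It suffices to check that the family $U_{ua(t)u'}$, with $(u,u')\in Y:=\Gamma\times\Gamma$, satisfies the hypothesis of Lemma \ref{cover}. Fix $(x,\varphi)\in X$.

Write $\Pi=v\otimes\lambda$ with $v\in V$ and $\lambda\in V^*$. Then
\[
\tr\bigl(x\rho(u)\Pi\rho(u')\bigr)=\lambda\bigl(\rho(u')x\rho(u)v\bigr).
\]
By irreducibility this polynomial is not identically zero on $Y$, so by Fact \ref{BBO}(2) it is nonzero on a large subset. For $(u,u')$ in that subset $x\rho(u)\Pi\rho(u')$ is proximal, and hence so is $x\rho(ua(t)u')$ for all large $t$.

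For each $t$, the polynomial $(u,u')\mapsto\varphi(ua(t)u')$ is not identically zero on $Y$ either. Thus $\{(u,u',t):\varphi(ua(t)u')=0\}$ has dimension at most $\dim Y$, and its fibres over a large subset of $Y$ are finite. On that subset, $\varphi(ua(t)u')\ne0$ for all large $t$. The intersection of the two large subsets is large, as required.
\end{proof}

\section{Semisimple groups}

We now describe the representation to which Proposition \ref{linear} will be applied, and prove two further covering results. We work over $\R$ until Proposition \ref{transfer}, and use the structure theory in \cite[Ch.\,VI, VII]{Kna}.

Let $\fs$ be a real semisimple Lie algebra and $S:=\Aut(\fs)^o$. Fix a Cartan involution $\theta$ and a corresponding Iwasawa decomposition $S=KAN$. Put
\[
M:=C_K(A),\qquad P:=MAN,\qquad N^-:=\theta N,\qquad P^-:=\theta P.
\]
Let $\Delta$ be the set of simple restricted roots. Then $r:=r(\fs)=|\Delta|$, and $p:=p(\fs)$ is the length of the longest element of the Weyl group $N_K(A)/M$.

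Let $T$ be a maximal torus of $M^o$, and put $Q:=TA$. The Lie algebra $\fc$ of $Q$ is a maximally split Cartan subalgebra, and all such subalgebras are conjugate under $S$ \cite[Prop.\,6.47, 6.59, 6.61]{Kna}. Every element of $M^o$ is conjugate in $M^o$ to an element of $T$, and $M=Z(M)M^o$ by \cite[Thm.\,7.53]{Kna}. So, writing $Z_S(\fc)$ for the pointwise stabilizer of $\fc$,
\begin{equation}\label{MA}
M^oA\sub Q^S\qquad\text{and}\qquad MA\sub Z_S(\fc)^S.
\end{equation}

Consider the line $\ell:=\bigwedge^{\dim\fn}\fn$ in $\bigwedge^{\dim\fn}\fs$. Its stabilizer is $P$, so $S\ell\cong S/P$ is compact. Let $V$ be the span of $S\ell$ and $\rho$ the representation of $S$ on $V$. The $\fa$-weight $\chi$ of $\ell$ has multiplicity one, and every weight has the form $\chi-\sum_{\alpha\in\Delta}n_\alpha\alpha$ with integers $n_\alpha\ge0$. In a decomposition of $V$ into irreducible summands, one summand must contain $\ell$. Hence $V$ is irreducible. Let $\Pi$ be the projection onto $\ell$ along the other weight spaces. The Bruhat decomposition $S=\bigcup N^-wP$, with $w\in N_K(A)$, gives
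\begin{equation}\label{cell}
\Pi\rho(s)\Pi\ne0\iff s\in N^-P.
\end{equation}
Recall that multiplication maps $N^-\times P$ homeomorphically onto the dense open set $N^-P$.

The next lemma is a form of the standard criterion for $\R$-regularity (cf.\ \cite{Pra}).

\begin{lem}\label{lox}
If $\rho(s)$ is proximal, there is $v\in S$ such that $v^{-1}sv\in MA$ and the attracting line of $\rho(s)$ is $v\ell$.
\end{lem}

\begin{proof}
Let $s_h$ be the hyperbolic part of $s$ in its Jordan decomposition. After conjugating, we may assume that $s_h=\exp Y$ with $Y$ in the closed positive chamber of $\fa$ \cite[\S2]{Kos}. The largest eigenvalue of $\rho(s_h)$ is attained on $\ell$. Its eigenspace is the attracting line of $\rho(s)$, and so equals $\ell$. Thus $C_S(s_h)\sub P$. Since $C_S(s_h)$ is $\theta$-stable, $s\in C_S(s_h)\sub P\cap P^-=MA$.
\end{proof}

Write $[s]$ for the class of $\rho(s)$ in the projective space of $\End(V)$, and let $\oS$ be the closure of $\{[s]:s\in S\}$. It is a compact semialgebraic set. We omit $\rho$ from products, and use the same letter for a nonzero endomorphism and its class. The group $S\times S$ acts on $\oS$ by $(s,s')x=sxs'^{-1}$. Orbits of semialgebraic subgroups are locally closed, so their orbit maps are open onto their images. The set
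\[
\cU:=\{x\in\oS:\Pi x\Pi\ne0\}
\]
is open, and by irreducibility it meets every $S\times S$-orbit. If $Y$ is in the open positive chamber and $t\to+\infty$, then $[\exp tY]\to\Pi$, and $\exp(tY)\,x\exp(tY)\to\Pi$ for all $x\in\cU$. Thus $\Pi$ lies in the closure of every $S\times S$-orbit.

\begin{prop}\label{carter}
The subgroup $Q$ is generous in $S$.
\end{prop}

\begin{proof}
Call $x\in\oS$ \emph{good} if there is a finite set $E\sub S$ such that $sE$ meets $Q^S$ whenever $[s]$ is close enough to $x$. The good points form an open $S\times S$-invariant set. It suffices to show that $\Pi$ is good, for then all points are good and we conclude by compactness.

Choose a connected open neighbourhood $C$ of $1$ in $S$ and a neighbourhood $U$ of $\Pi$ such that $u^{-1}Uu\sub\cU$ for all $u\in C$. The set $C\ell$ is open in $S\ell$. So by Lemma \ref{lox} we can shrink $U$ until, for $[s]\in U$, the map $\rho(s)$ is proximal with attracting line in $C\ell$. Let $E\sub M$ be a set of representatives for the finite group $M/M^o\cong P/P^o$.

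Since $\Pi m=\Pi$ in $\oS$ for $m\in M$, if $[s]$ is close enough to $\Pi$ then $[sm]\in U$ for all $m\in E$. By \eqref{cell} we can choose $m\in E$ with $s':=sm\in N^-P^o$. The connected set $\{u^{-1}s'u:u\in C\}$ lies in $N^-P$, hence in $N^-P^o$. Take $u\in C$ such that $u\ell$ is the attracting line of $\rho(s')$. Then $u^{-1}s'u\in P\cap N^-P^o=P^o$. The element $v$ given by Lemma \ref{lox} for $s'$ belongs to $uP$, so $v^{-1}s'v\in P^o\cap MA=M^oA$. By \eqref{MA}, $s'\in Q^S$.
\end{proof}

The next three results are needed only for the bound in terms of the root system. They replace dimension by the length of chains of orbits of $B:=P^-\times P$. For algebraic groups over an algebraically closed field the corresponding orbits are well understood \cite{Spr}, and the induction in Lemma \ref{height} is modelled on \cite{RS}.

For $I\sub\Delta$, let $P_I=L_IN_I\supseteq P$ be the standard parabolic subgroup whose $\theta$-stable Levi factor $L_I$ has simple roots $I$. Put $P_I^-:=\theta P_I$ and $N_I^-:=\theta N_I$. Let $\Pi_I$ be the projection onto the sum of the weight spaces with $n_\alpha=0$ for all $\alpha\notin I$, along the others. Then $\Pi_I\in\oS$, it commutes with $L_I$, and $n\Pi_I=\Pi_I=\Pi_In^-$ for $n\in N_I$ and $n^-\in N_I^-$. Up to a common scalar, $\exp Y$ acts on the weight spaces by the numbers $\prod_\alpha e^{-n_\alpha\alpha(Y)}$. Therefore:
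\begin{itemize}
\item[$(*)$] if $Y_j\in\fa$ and $\alpha(Y_j)$ is bounded below for each $\alpha\in I$, then a subsequence of $\exp(Y_j)\Pi_I$ converges in $\oS$ to a point of $A\Pi_J$, for some $J\sub I$.
\end{itemize}
For the inner product on $V$ defined by $\theta$, the adjoint of $\rho(s)$ is $\rho(\theta s)^{-1}$ and each $\Pi_I$ is self-adjoint. Taking adjoints lets us exchange left and right. Finally, let $\cB$ be the set of the groups $P^-_{\{\alpha\}}\times P$ and $P^-\times P_{\{\alpha\}}$, for $\alpha\in\Delta$.

\begin{lem}\label{orbits}
\emph{(1)} The closure of $S\Pi_IS$ is contained in $\bigcup_{J\sub I}S\Pi_JS$. In particular $\oS=\bigcup_{I\sub\Delta}S\Pi_IS$.

\emph{(2)} If $x\in\cU$, the orbit $Bx=P^-xP$ is open in $SxS$.

\emph{(3)} Every $B$-orbit contains a point $w'\Pi_Iw$ with $w,w'\in N_K(A)$, so there are finitely many $B$-orbits. Every orbit of a member of $\cB$ is the union of at most two $B$-orbits.
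\end{lem}

\begin{proof}
(1) As $S=KP_I=P_I^-K$, we have $S\Pi_IS=KL_I\Pi_IK$. By the Cartan decomposition of $L_I$, each point of this set lies in $K\exp(Y)\Pi_IK$ for some $Y$ with $\alpha(Y)\ge0$ for all $\alpha\in I$. Apply $(*)$. The last assertion is the case $I=\Delta$.

(2) By \eqref{cell}, $x=\lim[n_j^-m_j\exp(Y_j)n_j]$ with $n_j^-\in N^-$, $m_j\in M$, $Y_j\in\fa$ and $n_j\in N$. The lines $n_j^-\ell$ tend to $x\ell$. This line belongs to $S\ell$ and is not killed by $\Pi$, so it belongs to $N^-\ell$. Hence $(n_j^-)$ converges. Taking adjoints, so does $(n_j)$, and we may assume that $(m_j)$ converges. Then $[\exp Y_j]$ tends to a point of $\cU$. For $\alpha\in\Delta$ the root space $\fs_{-\alpha}$ does not kill $\ell$, so $\chi-\alpha$ is a weight of $V$. It follows that $\alpha(Y_j)$ is bounded below, and $(*)$ gives $x\in P^-\Pi_IP$ for some $I$.

The stabilizer of $\Pi_I$ in $S\times S$ contains $N_I\times N_I^-$ and the diagonal copy of $L_I$. Its Lie algebra and that of $B$ therefore span $\fs\times\fs$, so $P^-\Pi_IP$ is open in $S\Pi_IS$.

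(3) Let $x\in S\Pi_IS$. Since $\Pi_IN^-\sub L_I\Pi_I$, the Bruhat decomposition gives $xP=s\Pi_IwP$ with $s\in S$ and $w\in N_K(A)$. The group $P':=N_I(L_I\cap wPw^{-1})$ is a minimal parabolic subgroup containing $A$, and $P'\Pi_IwP=\Pi_IwP$. Now $s\in P^-w'P'$ for some $w'\in N_K(A)$, which proves the first assertion. Moreover $P^-_{\{\alpha\}}sP'$ is the union of two $(P^-,P')$-double cosets. This proves the second assertion for $P^-_{\{\alpha\}}\times P$, and the other case follows by taking adjoints.
\end{proof}

\begin{lem}\label{height}
There is a $B$-invariant function $h:\oS\to\{0,\dots,2p+r\}$ such that $h(x')>h(x)$ whenever $x'\in\overline{Bx}\setminus Bx$.
\end{lem}

\begin{proof}
Let $\nu(x)$ be the least $|I|$ such that $x\in S\Pi_IS$. Let $c(x)$ be the least $k$ such that $x\in B_1\cdots B_k\,\cU$ for some $B_1,\dots,B_k\in\cB$. A reduced expression of the longest element of the Weyl group of $S\times S$ gives $S\times S=B_1\cdots B_{2p}B$, so $c\le2p$. The sets $\{c\le k\}$ are open and $B$-invariant, and $c$ varies by at most one along an orbit of a member of $\cB$. Put $h:=c+r-\nu$.

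Let $x'\in\overline{Bx}\setminus Bx$. Then $c(x')\ge c(x)$. If $x'\notin SxS$, Lemma \ref{orbits}(1) gives $\nu(x')<\nu(x)$ and we are done. It remains to show that $c(x)<c(x')$ when $x'\in SxS$. We use induction on $c(x')$.

The case $c(x')=0$ is excluded by Lemma \ref{orbits}(2). So there are $B_1\in\cB$ and $y'\in B_1x'$ with $c(y')=c(x')-1$. By Lemma \ref{orbits}(3), $B_1x'=Bx'\cup By'$. As $y'\in\overline{B_1x}$, there is $y\in B_1x$ with $y'\in\overline{By}$. If $y'\notin By$, the induction hypothesis gives $c(x)\le c(y)+1\le c(y')$. If $y'\in By$, then $x\in B_1x'\setminus Bx'=By'$, and so $c(x)=c(y')$. In both cases $c(x)<c(x')$.
\end{proof}

\begin{prop}\label{roots}
There is a set $E\sub S$ with at most $2p+r+1$ elements such that, for each $s\in S$, $\rho(sf)$ is proximal for some $f\in E$.
\end{prop}

\begin{proof}
For $f\in S$ consider the open set $U_f:=\{x\in\oS:xf\text{ is proximal}\}$.

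\emph{Claim:} If $C\sub\oS$ is compact and $h$ is constant on $C$, then $C\sub U_f$ for some $f$.

By Lemma \ref{height}, $C$ meets each $B$-orbit in a compact set. Choose $Y,Y'$ in the open positive chamber such that $Z:=w'^{-1}Y+wY'$ is killed by no restricted root, for all $w,w'\in N_K(A)$. Put $a_t:=\exp tY$ and $a_t':=\exp tY'$. Given $w,w'$ and $I$, there is $u\in N_K(A)\cap L_I$ such that $\alpha(u^{-1}Z)>0$ for all $\alpha\in I$. As $t\to+\infty$,
\[
a_t(w'\Pi_Iw)a_t'=w'u\exp(tu^{-1}Z)\Pi_Iu^{-1}w\longrightarrow w'u\Pi u^{-1}w .
\]
The limit belongs to the finite set $\Phi:=N_K(A)\Pi N_K(A)\sub\oS$, whose points are fixed by $MA\times MA$. Also $a_tn^-a_t^{-1}\to1$ and $a_t'^{-1}na_t'\to1$, uniformly for $n^-\in N^-$ and $n\in N$ in compact sets. By Lemma \ref{orbits}(3), on each $B$-orbit the maps $x\mapsto a_txa_t'$ therefore converge to a point of $\Phi$, uniformly on compact subsets.

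Since $N^-P$ is open and dense, \eqref{cell} gives $f_0\in S$ with $\tr(xf_0)\ne0$ for all $x\in\Phi$. Then $\Phi\sub U_{f_0}$, so $a_tCa_t'\sub U_{f_0}$ for large $t$. Hence $C\sub U_f$ for $f=a_t'f_0a_t$, and the claim is proved.

The sets $\{h\ge k\}$ are closed, because there are finitely many $B$-orbits. If some sets $U_f$ cover $\{h\ge k+1\}$, the part of $\{h\ge k\}$ which they miss is compact and lies in $\{h=k\}$. By the claim, one more set covers it. By descending induction, $2p+r+1$ sets $U_f$ cover $\oS$.
\end{proof}

\begin{prop}\label{transfer}
Let $\fs$ be a semisimple Lie algebra over a real closed field $R$, let $S:=\Aut(\fs)^o$, and let $\fc$ be a maximally split Cartan subalgebra. Then:

\emph{(1)} every maximally split Cartan subalgebra is conjugate to $\fc$ under $S$;

\emph{(2)} some exterior power of $\fs$ has an irreducible subrepresentation $\rho$ such that the closure of $R\rho(S)$ contains an element of rank one, and such that $s\in Z_S(\fc)^S$ whenever $\rho(s)$ is proximal;

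\emph{(3)} $Z_S(\fc)^o$ is generous in $S$, and

\emph{(4)} $2p(\fs)+r(\fs)+1$ translates of $Z_S(\fc)^S$ cover $S$.
\end{prop}

\begin{proof}
For $R=\R$ we have recalled (1), and the rest follows from \eqref{MA}, Lemma \ref{lox} and Propositions \ref{carter} and \ref{roots}. Fix $n$. There are finitely many real semisimple Lie algebras of dimension $n$ up to isomorphism, so over $\R$ the number of translates in (3) is bounded in terms of $n$. By cell decomposition, the groups $S$ and $Z_S(\fc)^o$ are defined from the structure constants and a basis of $\fc$ by formulas which do not depend on the real closed field. Thus, with that bound in (3), the statement in dimension $n$ is a first order sentence about ordered fields. By Tarski's theorem it holds in $R$.
\end{proof}

\section{Generous subgroups}

We first prove the main covering statement over a field, and then pass to arbitrary o-minimal structures.

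Let $G$ be definably connected. Let $\fr$ be the radical of $\g$, put $\fs:=\g/\fr$ and $S:=\Aut(\fs)^o$, and let $\pi:G\to S$ be induced by $\Ad$. Every derivation of $\fs$ is inner, so $\pi$ is onto. The group $J:=(\ker\pi)^o$ has Lie algebra $\fr$ and is solvable. We call a Cartan subgroup $H$ of $G$ \emph{maximally split} if the image of $\h$ in $\fs$ is maximally split.

\begin{lem}\label{lift}
The maximally split Cartan subgroups of $G$ are conjugate, and their connected components are generous.
\end{lem}

\begin{proof}
Let $H$ and $H_1$ be maximally split. By Proposition \ref{transfer}(1) we may assume that $\h+\fr=\h_1+\fr$. Then $H^oJ=H_1^oJ$ is a definably connected solvable group in which $H^o$ and $H_1^o$ are Carter subgroups. They are conjugate by Fact \ref{BJO}(3), and hence so are $H$ and $H_1$ by Fact \ref{BJO}(1).

Let $\fc$ be the image of $\h$ in $\fs$, so that $\pi(H^o)=Z_S(\fc)^o$. By Proposition \ref{transfer}(3), the set $(H^o)^G\ker\pi$ is syndetic in $G$. It is a finite union of translates of $(H^o)^GJ=(H^oJ)^G$, which is therefore syndetic too. By Fact \ref{BJO}(3), $(H^o)^J$ is dense in $H^oJ$, so $(H^o)^G$ is dense in $(H^oJ)^G$. Thus a finite union of translates of $(H^o)^G$ is dense in $G$. This union is definable, hence syndetic, and so $(H^o)^G$ is syndetic.
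\end{proof}

The density argument just used follows the proof of \cite[Prop.\,3.19]{BBO}. It multiplies the number of translates, so for the sharp bound we treat the radical and the semisimple quotient simultaneously.

\begin{prop}\label{field}
There is a definable, open, conjugation invariant set $O\sub G$ with the following properties.

\emph{(a)} Each element of $O$ lies in exactly one Cartan subgroup, and that subgroup is maximally split.

\emph{(b)} For every $k$ there are $f_1,\dots,f_k\in G$ such that each $g\in G$ satisfies $gf_i\in O$ for all but at most $d(G)$ indices $i$.

In particular, maximally split Cartan subgroups exist.
\end{prop}

\begin{proof}
Let $\ff$ be the Lie algebra of $F^o(G)$. It is a nilpotent ideal, so we have a finite $G$-invariant filtration
\[
\g\supseteq\fr\supseteq\ff\supseteq[\ff,\ff]\supseteq[\ff,[\ff,\ff]]\supseteq\dots\supseteq0 .
\]
Let $\gamma$ be the representation of $G$ on the direct sum of the successive quotients, and put $\Gamma:=\gamma(G)$. As $\ff$ acts trivially on each quotient, $F^o(G)\le\ker\gamma$. Hence $\dim\Gamma\le d(G)$.

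The first diagonal block of $\gamma(g)$ is $\pi(g)$. So the representation $\rho$ of Proposition \ref{transfer}(2) induces a representation of $\Gamma$ as in Proposition \ref{linear}. Let $D(x)$ be the coefficient of $T^{\rk\g}$ in $\det((T+1)\id-x)$. The maps $\gamma(g)$ and $\Ad g$ have the same characteristic polynomial. The coefficients of the lower powers of $T$ vanish at $\gamma(g)$ for $g$ regular, and so for all $g$ by density. Thus $g$ is regular if and only if $D(\gamma(g))\ne0$.

Let $\Omega$ be as in Proposition \ref{linear}, and put
\[
O:=\gamma^{-1}(\Omega)=\{g\in G:g\text{ is regular and }\rho(\pi(g))\text{ is proximal}\}.
\]
That proposition gives (b). If $g\in O$, then by Fact \ref{BBO}(3) it lies in a unique Cartan subgroup, with Lie algebra $\g^1(\Ad g)$. The image of this algebra in $\fs$ is $\fs^1(\pi(g))$, which is therefore a Cartan subalgebra. By Proposition \ref{transfer}(2) it contains a maximally split Cartan subalgebra, so it is one. This proves (a).
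\end{proof}

\begin{theorem}\label{main}
Let $G$ be a definably connected group in an arbitrary o-minimal structure. Then $G$ has a Cartan subgroup $H$ such that:

\emph{(1)} $d(G)+1$ translates of $H^G$ cover $G$;

\emph{(2)} the union of the Cartan subgroups which are not conjugate to $H$ is not syndetic, and

\emph{(3)} a definable subgroup of $G$ is generous if and only if it contains a conjugate of $H^o$.

When the structure expands a real closed field, $H$ is any maximally split Cartan subgroup.
\end{theorem}

\begin{proof}
We first find a Cartan subgroup $H$ with $H^o$ generous, and a definable, open, conjugation invariant set $O\sub H^G$ which satisfies (b) of Proposition \ref{field} and meets no Cartan subgroup other than the conjugates of $H$. Over a field, Lemma \ref{lift} and Proposition \ref{field} provide them.

In general, write $G/Z(G)=G_1\times\dots\times G_m$ as in Fact \ref{Frecon}, and take such $H_j$ and $O_j$ in each $G_j$. Let $H$ and $O$ be the preimages of $\prod H_j$ and $\prod O_j$. By Fact \ref{BJO}(2), $H$ is a Cartan subgroup, and each element of $O$ lies in a unique Cartan subgroup, which is conjugate to $H$. The image of $F^o(G)$ is contained in $\prod F^o(G_j)$, so $\sum d(G_j)\le d(G)$. Choosing $f_1,\dots,f_k$ coordinate by coordinate, we get (b). Finally, $(H^o)^GZ(G)$ is the preimage of the syndetic set $\prod(H_j^o)^{G_j}$. Since $Z(G)^o\le H^o$, it is a finite union of translates of $(H^o)^G$. So $H^o$ is generous.

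(1) Take $k=d(G)+1$ in (b). Then $G=\bigcup_iOf_i^{-1}$.

(2) Let $E\sub G$ be finite. Taking $k>d(G)|E|$ in (b), we find $f$ with $E^{-1}f\sub O$. As $O$ is conjugation invariant, the open set
\[
O_E:=\{f\in G:fE^{-1}\sub O\}
\]
is nonempty. It is disjoint from $(G\setminus O)E$. So $G\setminus O$ is not syndetic, and it contains all the Cartan subgroups not conjugate to $H$.

(3) A subgroup containing a conjugate of $H^o$ is generous. Conversely, let $L$ be a definable subgroup with $L^GE=G$ for some finite $E$. Then $O_E\sub(L^G\cap O)E$, so $\dim(L^G\cap H^G)=\dim G$.

Consider the action of $G$ on $G/L$. The set $\{(x,y)\in G\times G/L:xy=y\}$ has dimension $\dim G/L+\dim L=\dim G$. So the elements with infinitely many fixed points form a set of dimension less than $\dim G$. Hence some $x\in L^G\cap H^G$ has finitely many fixed points, and after conjugating we may assume that $x\in H$. As $x\in L^G$, it fixes some $y\in G/L$. Let $H_y$ be the stabilizer of $y$ in $H$. Every point of the orbit $N_H(H_y)y$ is fixed by $H_y$, and in particular by $x$. Therefore $N_H(H_y)/H_y$ is finite, and Fact \ref{BJO}(4) shows that $H_y$ has finite index in $H$. Thus $H^o$ fixes $y$, that is, it lies in a conjugate of $L$.
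\end{proof}

The following consequence contains \cite[Conj.\,3.18]{BBO}.

\begin{cor}
Every group $G$ definable in an o-minimal structure has a generous Carter subgroup and a generous Cartan subgroup. If $G$ is definably connected, each is unique up to conjugacy.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $G^o$. Since $G^o$ has finite index, $H^o$ is a generous Carter subgroup of $G$. By Fact \ref{BJO}(1) it lies in a Cartan subgroup of $G$. Uniqueness follows from Theorem \ref{main}(2) and Fact \ref{BJO}(1).
\end{proof}

\begin{theorem}\label{rank}
Let $G$ be a definably connected group with semisimple Lie algebra in an o-minimal expansion of a real closed field, or a connected semisimple real Lie group. The generous Cartan subgroups of $G$ are exactly the maximally split ones. If $H$ is one of them, then
\[
2p(\g)+r(\g)+1
\]
translates of $H^G$ cover $G$. If $\g$ is simple of real rank $r$, this number is at most $4r^2+1$.
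\end{theorem}

\begin{proof}
By Fact \ref{BJO}(2) we may replace $G$ by the semialgebraic group $G/Z(G)=\Aut(\g)^o$. The first assertion is then part of Theorem \ref{main}. By Fact \ref{BJO}(1), $H$ contains $C_G(H^o)=Z_G(\h)$, so the second follows from Proposition \ref{transfer}(4). If $\g$ is simple, its restricted root system is empty or irreducible. For the classical types, including $BC_r$, we have $2p+r\le2r^2+r$. For $G_2,F_4,E_6,E_7,E_8$ the values of $2p+r$ are $14,52,78,133,248$. In all cases $2p+r\le4r^2$.
\end{proof}

\section{The number of translates}

We finish with lower bounds. To show that $k$ translates of $H^G$ never cover $G$, we must find, for any $f_1,\dots,f_k\in G$, an element $g$ with $gf_i\notin H^G$ for all $i$.

Call a definably connected group $G$ \emph{triangular} if $\Ad(G)$ is upper triangular in some basis of $\g$. Such a group is solvable, so by Fact \ref{BJO}(3) the set $H^G$ is the union of all its Cartan subgroups.

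\begin{theorem}\label{sharp}
If $G$ is triangular and $H$ is a Cartan subgroup, the least number of translates of $H^G$ which cover $G$ is exactly $d(G)+1$.
\end{theorem}

\begin{proof}
Put $d:=d(G)$. By Theorem \ref{main}, we need only show that $d$ translates are not enough. Let $\chi_1,\dots,\chi_n:G\to R_{>0}$ be the diagonal entries of $\Ad$. Since the regular elements are dense, exactly $\rk\g=\dim\h$ of these characters are trivial. Their common kernel $F$ is a normal subgroup, and it is nilpotent because $\Ad(F)$ is unipotent and $\ker\Ad=Z(G)$. Hence $\dim G/F\ge d$. After renumbering, $\chi_1,\dots,\chi_d$ have linearly independent differentials, and so $(\chi_1,\dots,\chi_d):G\to R_{>0}^d$ is onto.

Given $f_1,\dots,f_d\in G$, choose $g$ with $\chi_i(gf_i)=1$ for $i\le d$. Fix $i$, and put $C:=Fgf_i$. We claim that $\dim(H^G\cap C)<\dim F$.

Since $G/F$ is abelian, $\g=\h+\ff$ and $G=FH$. Thus $H^G\cap C$ is the image of the map
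\[
\psi:F\times(H\cap C)\to C,\qquad(u,x)\mapsto uxu^{-1},
\]
and $H\cap C$ is a coset of $H\cap F$. For $x\in H\cap C$, the nontrivial character $\chi_i$ takes the value $1$ at $x$, so $\dim\g^1(\Ad x)>\dim\h$. Hence $\Ad x$ has the eigenvalue $1$ on $\g/\h\cong\ff/(\ff\cap\h)$. The image of the differential of $\psi$ at $(1,x)$, translated to the identity, is then
\[
(\id-\Ad x)\ff+(\ff\cap\h)\ne\ff .
\]
By equivariance $\psi$ is nowhere a submersion, and the claim follows.

So the set of $u\in F$ such that $ugf_i\in H^G$ for some $i$ has dimension less than $\dim F$. For any other $u\in F$, the element $ug$ lies in none of the sets $H^Gf_i^{-1}$.
\end{proof}

\begin{rem}
Every value of $d(G)$ occurs. The $d$-th power of the group of maps $x\mapsto ax+b$, with $a>0$, is triangular and has $d(G)=d$.
\end{rem}

For $\SL(n,R)$ the generous Cartan subgroups are the conjugates of the diagonal subgroup, so we look for matrices with eigenvalues outside $R$.

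\begin{lem}\label{nonreal}
Let $f_1,\dots,f_k\in\GL(n,R)$, where $4k\le n^2-1$. Then there is $g\in\GL(n,R)$, with determinant of prescribed sign, such that each $gf_i$ has an eigenvalue outside $R$.
\end{lem}

\begin{proof}
We use induction on $n$, noting that the condition on $gf_i$ is open. For $n\le2$ we have $k=0$. Let $n\ge3$. We may assume that $k=\lfloor(n^2-1)/4\rfloor$, so that $k-(n-1)=\lfloor((n-2)^2-1)/4\rfloor$.

We first treat $f_1,\dots,f_{n-1}$, using a maximal rank argument which goes back to Flanders \cite{Fla}. Let $E$ be their linear span, and choose $v\in R^n$ with $\dim Ev$ maximal. If $f\in E$ and $fv=0$, then $fR^n\sub Ev$. Indeed, if $fz\notin Ev$, then for small $t\ne0$ the space $E(v+tz)$ contains $fz$ and vectors close to a basis of $Ev$, contradicting maximality.

Since $\dim Ev<n$, there is a nonzero linear form $\lambda$ vanishing on $Ev$. Choose $v'$ with $b_i:=\lambda(f_iv')\neq0$ for all $i<n$. By the previous paragraph, $fv\mapsto-\lambda(fv')$ is a well defined linear form on $Ev$. Extend it to a form $\lambda'$ on $R^n$. Let $X$ be the matrix with columns $v,v'$, and $Y$ the matrix with rows $\lambda,\varepsilon\lambda'$. For $i<n$,
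\[
A_i:=Yf_iX=\begin{pmatrix}0&b_i\\-\varepsilon b_i&\varepsilon\lambda'(f_iv')\end{pmatrix}
\]
has negative discriminant if $\varepsilon>0$ is small. After a small perturbation of $X$ and $Y$, we may also assume that $A_i:=Yf_iX$ is invertible for all $i\le k$.

Take $u,u'\in\GL(n,R)$ such that $X$ forms the first two columns of $u$, and $Y$ the first two rows of $u'$. Write
\[
u'f_iu=\begin{pmatrix}A_i&B_i\\C_i&D_i\end{pmatrix},\qquad f_i':=D_i-C_iA_i^{-1}B_i\in\GL(n-2,R).
\]
By induction there is $g'\in\GL(n-2,R)$, with determinant of either sign, such that $g'f_i'$ has an eigenvalue outside $R$ for $n\le i\le k$. For $\delta>0$ put $g:=u\diag(\id,\delta g')u'$. Then $gf_i$ is conjugate to $m_i:=\diag(\id,\delta g')u'f_iu$, and as $\delta\to0$,
\[
m_i\to\begin{pmatrix}A_i&B_i\\0&0\end{pmatrix},\qquad
\delta m_i^{-1}\to\begin{pmatrix}0&*\\0&(g'f_i')^{-1}\end{pmatrix}.
\]
The first limit has an eigenvalue outside $R$ when $i<n$, and the second when $i\ge n$. So any small $\delta$ works. The sign of $\det g$ is controlled by that of $\det g'$.
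\end{proof}

\begin{cor}
Let $G=\SL(n,R)$ and let $H$ be its diagonal subgroup. The least number of translates of $H^G$ which cover $G$ is greater than $(n^2-1)/4$ and at most $n^2$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{main}(1). For the lower bound, take $g$ with positive determinant in Lemma \ref{nonreal} and rescale it to determinant one. The elements of $H^G$ have all their eigenvalues in $R$, so no $gf_i$ belongs to $H^G$.
\end{proof}

Together with Theorem \ref{rank}, this shows that the largest number of translates required by a simple group of real rank $r$ lies between $r^2/4$ and $4r^2+1$.

\end{document}
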